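# A Short Proof That Conditional Independence Implication With Bounded Cardinalities Is co-NEXPTIME-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makowski proved that the conditional independence (CI) implication problem with bounded cardinalities is co-NEXPTIME-hard, even for binary variables and disjoint CI statements. We give a short, elementary proof of the full theorem. A Boolean literal is represented by a random variable, and it counts as true where that variable depends on one distinguished random bit. A clause then becomes a single CI statement, so dependency quantified Boolean formulas can be translated directly. The resulting implication is already binary and disjoint.

## 1 Introduction

A conditional independence statement $X \perp Y \mid Z$, also written $I(X;Y|Z)=0$, says that $X$ and $Y$ are independent once the value of $Z$ is known. In the CI implication problem, we must decide whether a list of such statements forces one more. Each statement has the form $X_A \perp X_B \mid X_C$, where $X_A=(X_i)_{i\in A}$ is a subtuple of jointly distributed variables $X_1,\dots,X_n$. It is *disjoint* if no two of $A,B,C$ intersect. All random variables in this paper take finitely many values.

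Without bounds on the number of values, the problem is undecidable, by results of Li [5] and of Kühne and Yashfe [2]. For binary variables, Hannula *et al.* [1] placed it in EXPSPACE, and Makowski [6] proved it co-NEXPTIME-hard. Makowski's proof, the only earlier one we know of, builds on a construction of Li [4]. It turns a bounded tiling into a periodic one and represents that by random variables on labeled tori. This requires predicates for uniform distributions on 2, 3, 4 and 105 values. Further arguments split the variables into bits and use Gács–Körner common information to make the statements disjoint.

In this paper we prove the same theorem without any of these steps. We need only the definition of conditional independence and one covariance identity. Three ideas come from earlier work:

- Expressing a clause through what some variables reveal about an auxiliary bit $F$ is the idea of Li's *switch* predicate [4], also used in [6]. Those papers pin down the exact distribution of each switch. We ask only whether a variable depends on $F$ at all, which is where most of the saving comes from.
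- The covariance identity is the classical one behind *weak transitivity* for binary variables [7, 12]. When weak transitivity is applied conditionally, its outcome can vary with the value conditioned on; see Šimeček [9, Lemma 3 and Example 4]. We use this freedom to store Boolean functions.
- Our intermediate problem was shown NEXPTIME-complete by Peterson, Reif and Azhar [8]. It has been used for lower bounds in dependence logic, for instance by Virtema [11].

## 2 Problem statement

We write $\mathrm{card}(X)$ for the size of the support of $X$, and $[n]=\{1,\dots,n\}$.

> **Bounded CI Implication**
>
> **Input:** Unary integers $m,n$; sets $A_i,B_i,C_i\subseteq[n]$ for $i\in[m+1]$; bounds $K_1,\dots,K_n$ in binary.
>
> **Question:** Is it true that
> $$\bigwedge_{i\in[m]} \big(X_{A_i}\perp X_{B_i}\mid X_{C_i}\big)\ \Rightarrow\ X_{A_{m+1}}\perp X_{B_{m+1}}\mid X_{C_{m+1}}$$
> whenever $\mathrm{card}(X_j)\le K_j$ for every $j\in[n]$?

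The special case $K_1=\dots=K_n=2$ is called **Constant-bounded CI Implication**.

**Theorem 1** (Makowski [6])**.** *Both Bounded CI Implication and Constant-bounded CI Implication are co-NEXPTIME-hard under polynomial-time many-one reductions, even when all $m+1$ statements are disjoint.*

We start from the same standard problem as [6]. Its NEXPTIME-completeness [3, Exercise 7.2.2] is the only external result we use.

> **Binary Bounded Tiling**
>
> **Input:** A finite set of tiles $D$, relations $H,V\subseteq D^2$, a tile $d_0\in D$, and an integer $k\ge1$ in binary.
>
> **Question:** Is there a map $g:\{0,\dots,k-1\}^2\to D$ with $g(0,0)=d_0$ such that, for all points $p,q$ of the square, $(g(p),g(q))\in H$ if $q=p+(1,0)$, and $(g(p),g(q))\in V$ if $q=p+(0,1)$?

The reduction passes through *dependency quantified Boolean formulas*.

> **DQBF**
>
> **Input:** A CNF formula $\varphi$ in *universal* variables $x_1,\dots,x_r$, where $r\ge1$, and *existential* variables $y_1,\dots,y_s$; a set $\mathrm{dep}(y_j)\subseteq[r]$ for each $j$.
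>
> **Question:** Are there functions $f_1,\dots,f_s:\{0,1\}^r\to\{0,1\}$, with $f_j$ depending only on the coordinates in $\mathrm{dep}(y_j)$, such that $\varphi(\alpha,f_1(\alpha),\dots,f_s(\alpha))$ is true for every $\alpha\in\{0,1\}^r$?

We call such functions a *solution*. Section 3 recalls why DQBF is NEXPTIME-hard. Section 4 reduces it to the complement of CI implication.

## 3 First part of the reduction

This part is known [8], and we include the routine argument for completeness.

**Lemma 1.** *Binary Bounded Tiling reduces to DQBF in polynomial time.*

*Proof.* Let the universal variables be the binary digits of two points $p,q$, with as many digits per coordinate as $k$ has. Take two blocks $t,t'$ of existential variables, each long enough to encode a tile. The block $t$ may depend only on $p$, and $t'$ only on $q$. Whenever both points lie in the $k\times k$ square, require that:

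- $t$ and $t'$ encode tiles, and $t=t'$ if $p=q$;
- $t=d_0$ if $p=(0,0)$;
- $(t,t')\in H$ if $q=p+(1,0)$, and $(t,t')\in V$ if $q=p+(0,1)$.

Functions $t=g(p)$ and $t'=g'(q)$ meet these requirements for all $p,q$ exactly when they agree on the square and form a valid tiling there.

The requirements are checked by a circuit of NOT gates and binary AND gates, which can be built in polynomial time. We convert it to CNF by Tseitin's method [10]. Give each gate an existential variable that may depend on all universal variables, and add at most three clauses forcing it to equal the value of the gate. Finally, add a unit clause asserting the output. ∎

## 4 Second part of the reduction

Fix an instance of DQBF, and regard its clauses as sets of literals. We build a disjoint CI implication that has a binary counterexample if and only if the instance has a solution.

### 4.1 Preliminaries

The statement $X\perp Y\mid Z$ means that the law of $X$ given $Y=y,\ Z=z$ does not depend on $y$. Here and below, we condition only on events of positive probability. Two familiar facts follow directly:

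$$X\perp (Y,Y')\mid Z\quad\Rightarrow\quad X\perp Y\mid Z\ \text{ and }\ X\perp Y\mid (Y',Z),\tag{1}$$

$$X\perp Y\mid Z\ \text{ and }\ X\perp Z\quad\Rightarrow\quad X\perp (Y,Z).\tag{2}$$

### 4.2 Overview of the construction

Write $x_i^1=x_i$ and $x_i^0=\neg x_i$. The set $L$ of *symbols* consists of the $2(r+s)$ literals and three new symbols $\top,e_0,e_1$. The intended meaning of $\top$ is "true", and that of $e_c$ is "all universal variables equal $c$". Accordingly, we put

$$\mathrm{dep}(x_i^c)=\{i\},\qquad \mathrm{dep}(\neg y_j)=\mathrm{dep}(y_j),\qquad \mathrm{dep}(\top)=\varnothing,\qquad \mathrm{dep}(e_c)=[r].$$

The random variables of the implication are

$$F,\qquad U=(U_1,\dots,U_r),\qquad W_a\quad(a\in L).$$

We assume throughout that $\mathrm{card}(F)\le2$. No other cardinality bound will be needed.

A *context* is a value $u$ with $\mathbf P(U=u)>0$, and $\mathbf P_u$ denotes probability conditioned on $U=u$. The proof rests on the following definition.

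> A symbol $a$ is **active** in the context $u$ if $W_a$ and $F$ are dependent under $\mathbf P_u$.

Contexts will act as assignments to the universal variables, and activity as truth. The next three subsections define predicates that enforce this reading.

### 4.3 Dependencies

The first predicate makes $F,U_1,\dots,U_r$ mutually independent. It also lets $W_a$ depend on the other variables only through $F$ and $U_{\mathrm{dep}(a)}$:

$$
\begin{aligned}
\mathrm{DEP}:\quad &\bigwedge_{i\in[r]}\ \Big(U_i\perp (F,U_1,\dots,U_{i-1})\Big)\\
\land\ &\bigwedge_{a\in L}\ \Big(W_a\perp \big(U_{[r]\setminus \mathrm{dep}(a)},\,W_{L\setminus\{a\}}\big)\ \Big|\ \big(F,\,U_{\mathrm{dep}(a)}\big)\Big).
\end{aligned}
$$

**Lemma 2.** *Suppose that $\mathrm{DEP}$ holds, and let $a\in L$.*

*(i) Whether $a$ is active in a context $u$ depends only on $u_{\mathrm{dep}(a)}$.*

*(ii) If $a$ is inactive in $u$, then $W_a\perp(F,W_{L\setminus\{a\}})$ under $\mathbf P_u$.*

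*Proof.* By the first line of DEP, $F$ has the same law in every context. By the second line and (1), the law of $W_a$ given $F=f$ and $U=u$ depends only on $f$ and $u_{\mathrm{dep}(a)}$. Thus $u_{\mathrm{dep}(a)}$ determines the joint law of $(F,W_a)$ under $\mathbf P_u$, which proves (i).

The second line and (1) also give $W_a\perp W_{L\setminus\{a\}}\mid F$ under $\mathbf P_u$. If $a$ is inactive in $u$, then $W_a\perp F$ under $\mathbf P_u$ as well, and (2) gives (ii). ∎

### 4.4 Negation and clauses

For a Boolean variable $z$, universal or existential, define

$$\mathrm{NEG}(z):\quad W_z\perp W_{\neg z}\mid U.$$

The next lemma is weak transitivity within one context. It is the only place where the bound on $F$ is used.

**Lemma 3.** *If $\mathrm{DEP}$ and $\mathrm{NEG}(z)$ hold, then $z$ and $\neg z$ are never active in the same context.*

*Proof.* Suppose that both are active in $u$. Then $F$ takes two values under $\mathbf P_u$. Name them $0$ and $1$, and let $\pi_0,\pi_1>0$ be their probabilities. By activity, there are values $w,w'$ such that the numbers

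$$\beta_f=\mathbf P_u(W_z=w\mid F=f),\qquad \gamma_f=\mathbf P_u(W_{\neg z}=w'\mid F=f)$$

satisfy $\beta_0\ne\beta_1$ and $\gamma_0\ne\gamma_1$. By DEP and (1), $W_z\perp W_{\neg z}\mid F$ under $\mathbf P_u$. Hence

$$
\begin{aligned}
&\mathbf P_u(W_z=w,\ W_{\neg z}=w')-\mathbf P_u(W_z=w)\,\mathbf P_u(W_{\neg z}=w')\\
&\qquad=\pi_0\beta_0\gamma_0+\pi_1\beta_1\gamma_1-(\pi_0\beta_0+\pi_1\beta_1)(\pi_0\gamma_0+\pi_1\gamma_1)\\
&\qquad=\pi_0\pi_1(\beta_1-\beta_0)(\gamma_1-\gamma_0)\ \ne\ 0,
\end{aligned}
$$

which contradicts $\mathrm{NEG}(z)$. ∎

A *rule* $a\to B$ consists of a symbol $a$ and a set $B\subseteq L\setminus\{a\}$. It is read as "if $a$, then some member of $B$". Define

$$\mathrm{RULE}(a\to B):\quad W_a\perp F\mid (U,W_B).$$

**Lemma 4.** *If $\mathrm{DEP}$ and $\mathrm{RULE}(a\to B)$ hold and $a$ is active in $u$, then some $b\in B$ is active in $u$.*

*Proof.* Suppose that no $b\in B$ is active in $u$. Applying Lemma 2(ii) to the members of $B$ one at a time gives

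$$\mathbf P_u(W_a=w,\ F=f,\ W_B=w_B)=\mathbf P_u(W_a=w,\ F=f)\prod_{b\in B}\mathbf P_u(W_b=w_b).$$

So, under $\mathbf P_u$, conditioning on $W_B$ does not change the law of $(W_a,F)$. Then $\mathrm{RULE}(a\to B)$ gives $W_a\perp F$ under $\mathbf P_u$, and $a$ is inactive in $u$. ∎

We use the following set $\mathcal R$ of rules:

$$\top\to C\quad(C\text{ a clause of }\varphi),\qquad\quad e_c\to\{x_i^c\}\quad(c\in\{0,1\},\ i\in[r]),\qquad\quad e_1\to\{\top\}.$$

### 4.5 The consequent

So far, nothing forces any symbol to be active. This will come from the failure of the consequent $W_{e_0}\perp W_{e_1}\mid F$, together with one last predicate:

$$\mathrm{IND}:\quad (W_{e_0}\perp U)\ \land\ (W_{e_1}\perp U).$$

**Lemma 5.** *If $\mathrm{DEP}$ and $\mathrm{IND}$ hold but $W_{e_0}\perp W_{e_1}\mid F$ fails, then each of $e_0,e_1$ is active in some context.*

*Proof.* Suppose that $e_c$ is inactive in every context. By Lemma 2(ii), $W_{e_c}\perp(F,W_{e_{1-c}})\mid U$. By IND and (2), $W_{e_c}\perp(F,W_{e_{1-c}},U)$. Now (1) gives $W_{e_c}\perp W_{e_{1-c}}\mid F$, a contradiction. ∎

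### 4.6 Final construction

The reduction outputs the implication

$$\mathrm{DEP}\ \land\ \mathrm{IND}\ \land\ \bigwedge_z \mathrm{NEG}(z)\ \land\bigwedge_{(a\to B)\in\mathcal R}\mathrm{RULE}(a\to B)\quad\Longrightarrow\quad W_{e_0}\perp W_{e_1}\mid F.\tag{$*$}$$

It has $3r+2s+4$ random variables and linearly many statements, and it can be written down in polynomial time. Every statement in it is disjoint.

**Theorem 2.**

*(a) If $(*)$ has a counterexample with $\mathrm{card}(F)\le2$, then the DQBF instance has a solution.*

*(b) If the DQBF instance has a solution, then $(*)$ has a counterexample in which all variables are binary.*

*Proof of (a).* By Lemma 5, there are contexts $u^0,u^1$ such that $e_c$ is active in $u^c$. By Lemma 4, all the literals $x_1^c,\dots,x_r^c$ are active in $u^c$, and $\top$ is active in $u^1$.

For $\alpha\in\{0,1\}^r$, let $u(\alpha)$ be the tuple whose $i$-th coordinate is the $i$-th coordinate of $u^{\alpha_i}$. This is a context, because $U_1,\dots,U_r$ are mutually independent. By Lemma 2(i), the symbols

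$$\top,\ x_1^{\alpha_1},\ \dots,\ x_r^{\alpha_r}$$

are all active in $u(\alpha)$. Define

$$f_j(\alpha)=1\iff y_j\text{ is active in }u(\alpha).$$

Again by Lemma 2(i), $f_j$ depends only on the coordinates in $\mathrm{dep}(y_j)$.

Fix $\alpha$, and consider the assignment $(\alpha,f_1(\alpha),\dots,f_s(\alpha))$. Every literal that it makes false is inactive in $u(\alpha)$. For a literal $y_j$, this is the definition of $f_j$. Any other false literal is either $x_i^{1-\alpha_i}$, or $\neg y_j$ with $f_j(\alpha)=1$. In both cases its negation is active, so Lemma 3 applies.

Since $\top$ is active in $u(\alpha)$, Lemma 4 shows that every clause contains an active literal, and that literal must be true. Thus $f_1,\dots,f_s$ form a solution. ∎

*Proof of (b).* Let $f_1,\dots,f_s$ be a solution. Each $\alpha\in\{0,1\}^r$ gives the symbols truth values as follows. Literals are evaluated at $(\alpha,f_1(\alpha),\dots,f_s(\alpha))$, the symbol $\top$ is true, and $e_c$ is true if and only if $\alpha=(c,\dots,c)$. The truth value of $a$ depends only on $\alpha_{\mathrm{dep}(a)}$. For every rule $a\to B$ in $\mathcal R$, if $a$ is true then so is some member of $B$.

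Take mutually independent fair coins $U_1,\dots,U_r\in\{0,1\}$, $F\in\{-1,1\}$ and $N_a\in\{-1,1\}$ for $a\in L$. Set

$$W_a=\begin{cases}F&\text{if $a$ is true at }U,\\ N_a&\text{otherwise.}\end{cases}$$

In each context, therefore, a true symbol carries a copy of $F$. A false symbol carries a fair coin that is independent of $F$ and all the other $W_b$ jointly. We check the antecedent of $(*)$.

- **DEP.** The first line holds by construction. For the second, $W_a$ is a function of $F$, $U_{\mathrm{dep}(a)}$ and $N_a$, and $N_a$ is independent of $(F,U,W_{L\setminus\{a\}})$.
- **IND.** Each $W_a$ is a fair coin in every context.
- **NEG$(z)$.** In every context, one of $z,\neg z$ is false and so carries an independent coin.
- **RULE$(a\to B)$.** In a context where $a$ is false, $W_a$ is independent of $(F,W_B)$. In a context where $a$ is true, $W_b=F$ for some $b\in B$, so $F$ is constant given $W_B$.

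It remains to refute the consequent. Each $e_c$ is true in exactly one of the $2^r$ equally likely contexts. Since $r\ge1$, at least one of $e_0,e_1$ is false in every context. Hence

$$\mathbf E[W_{e_0}\mid F=1]=\mathbf E[W_{e_1}\mid F=1]=2^{-r},\qquad \mathbf E[W_{e_0}W_{e_1}\mid F=1]=0.$$

So $W_{e_0}$ and $W_{e_1}$ are dependent given $F=1$. ∎

*Proof of Theorem 1.* Given an instance of Binary Bounded Tiling, apply Lemma 1, form $(*)$, and set every cardinality bound to $2$. This takes polynomial time and yields an instance of both CI problems in which all statements are disjoint. By Theorem 2, the implication holds under these bounds if and only if no tiling exists. ∎
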